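\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\O{\mathcal O}\def\E{\mathcal E}\def\I{\mathrm i}\def\en{\mathfrak e}
\def\tr{\operatorname{tr}}\def\ddb{\I\partial\bar\partial}\def\eps{\varepsilon}

\begin{document}
\title[Reflexive sheaves on OT-manifolds]{Local freeness and flatness of reflexive sheaves on OT-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
By a theorem of Battisti and Oeljeklaus, an OT-manifold has no hypersurface. In other words, a non-zero section of a reflexive sheaf of rank one has no zero. We remove the condition on the rank. Outside an explicit family of OT-manifolds, all of which have $s=t$ and contain an Inoue surface, every reflexive coherent sheaf is locally free and flat, and its sections are parallel. Hence every projective family over such a manifold is generically a flat fibre bundle. In dimension at most five the hypothesis is also necessary.
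\end{abstract}
\maketitle

\section{Introduction}
\noindent An \emph{OT-manifold} \cite{OT} is a compact quotient $X$ of $\H^s\times\C^t$, built from a number field $K$ with $s$ real and $2t$ non-real embeddings and from a group $A$ of units of $K$. It is covered by a domain in a Cousin group. By extending a theorem of C.~Vogt \cite{Vogt} to such domains, L.~Battisti and K.~Oeljeklaus \cite{BO} proved that $X$ contains no hypersurface. The case $t=1$ is due to L.~Ornea and M.~Verbitsky \cite{OV}. Later, D.~Angella, M.~Parton and V.~Vuletescu \cite{APV} showed that all line bundles on $X$ are flat, and the subvarieties of smallest positive dimension were described in \cite{OVV}.

Line bundles are the reflexive sheaves of rank one, and the present paper deals with reflexive sheaves of any rank. These may a priori be singular. They are what one meets when studying arbitrary coherent sheaves or direct images. Results of this kind are known for very general tori \cite{Voisin,V1}, and filtrability is known for diagonal Hopf manifolds of dimension at least three \cite{V3}. Some OT-manifolds have to be left out. Let $\sigma_1,\dots,\sigma_s$ be the real embeddings and $\sigma_{s+1},\dots,\sigma_{s+t}$ the non-real ones used in the construction.

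\begin{Def}
The manifold $X$ is \textbf{of Inoue type} if $A$ contains a unit $u$ of degree three with $\sigma_1(u)=\dots=\sigma_s(u)$ and $\sigma_{s+1}(u)=\dots=\sigma_{s+t}(u)$.
\end{Def}

In that case $s=t$, and the diagonal $\H\times\C$ maps onto an Inoue surface in $X$. Sections 2 to 4 prepare the proof of our main result, which is given in section 5:

\medskip\noindent\textbf{Theorem \ref{main}.} \emph{Let $X$ be an OT-manifold which is not of Inoue type, for instance any OT-manifold with $s\ne t$. Then every reflexive coherent sheaf on $X$ is locally free and has a canonical flat holomorphic connection. All sections and morphisms of such sheaves are parallel. In particular a non-zero section has no zero.}

\medskip\noindent Corollary \ref{cor} lists the monodromies that occur and applies the theorem to torsion-free sheaves and to projective families over $X$. In the last section we show that the hypothesis is optimal up to dimension five:

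\medskip\noindent\textbf{Theorem \ref{sharp}.} \emph{An OT-manifold of Inoue type and of dimension at most five carries a non-flat bundle of rank two, with a section vanishing in codimension two.}

\medskip\noindent Part of the manifolds of Inoue type with $s=t\ge3$ remains undecided, see remark \ref{open}. In rank one, proposition \ref{currents} strengthens the theorem of \cite{BO} on \emph{all} OT-manifolds, by describing the closed positive $(1,1)$-currents.

The difficulty in theorem \ref{main} is that the natural metrics on $X$ give no topological bound for the Yang--Mills energy. We solve the perturbed Hermite--Einstein equation of Uhlenbeck and Yau \cite{UY}, treating singularities as Bando and Siu do \cite{BS}, for metrics that collapse the real tori fibring $X$. The energy is bounded first by a convexity argument, and then by the near integrality of Chern--Simons invariants of these tori. The idea of testing $\tr(F\wedge F)$ against degenerate positive forms comes from Verbitsky \cite{V2}.

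\section{Preliminaries}
\subsection{OT-manifolds}
Put $n=s+2t$ and $m=s+t$, where $s,t\ge1$. The embeddings identify $\O_K$ with a lattice $\Lambda$ of $V=\R^s\times\C^t$. The group $A$ consists of totally positive units, and $(\log\sigma_i)_{i\le s}$ maps it isomorphically onto a lattice of $\R^s$. Then $X=(\H^s\times\C^t)/(A\ltimes\O_K)$. We write $z_i=x_i+\I y_i$ and $w_j$ for the coordinates. As indices of tensors, $i,k$ refer to $z$ and $j,l$ to $w$.

Let $T=V/\Lambda$ and $U=(\H^s\times\C^t)/\Lambda=T\times\R^s_{>0}$, with fibres $T_y$. The average of a form or current $\Theta$ under $T$ is denoted by $\Theta^\natural$. We write $\Theta^\natural|_V$ for its part without any $dy_i$. This part is constant if $\Theta$ is closed. The rational linear forms on $V$ are
\begin{equation}\label{dual}
\textstyle\sum_i\sigma_i(a)\,dx_i+2\operatorname{Re}\sum_j\sigma_{s+j}(a)\,dw_j,\qquad a\in K.
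\end{equation}
If $a\neq0$, no coefficient vanishes. In particular $\C^t$ is dense in $T$.

For $b=(b^1,\dots,b^s)\in\R^s$ put $y^b=\prod y_i^{b^i}$, $u^b=\prod\sigma_i(u)^{b^i}$ and $|b|=\sum b^i$ (signs included). Define $b_1,\dots,b_t\in\R^s$ by
\[|\sigma_{s+j}(u)|^2\,u^{b_j}=1\quad\text{for all }u\in A.\]
Then $\sum_jb_j=(1,\dots,1)$.

\begin{Lem}\label{nonzero}
No $b_j$ is zero.
\end{Lem}
\begin{proof}
If $b_j=0$, complex conjugation induces an automorphism $\iota$ of $K'=\Q(A)$ which inverts $A$. The real embeddings of $K$ are distinct on $A$. So $\sigma_1|_{K'}$ has exactly one real extension, and $[K:K']$ is odd. Hence $\sigma_1\circ\iota$ has a real extension $\sigma_i$. Then $\sigma_1\sigma_i=1$ on $A$, which is impossible.
\end{proof}

The next statement is the rank one model of what follows. For Inoue surfaces compare \cite{HL}.

\begin{Prop}\label{currents}
On any OT-manifold, every closed positive $(1,1)$-current $\Theta$ lifts to $\ddb\varphi(y)$ with $\varphi$ convex. In particular there is no hypersurface.
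\end{Prop}
\begin{proof}
The constant form $\Theta^\natural|_V$ is $A$-invariant, so it has no term in $dw_j\wedge d\bar w_j$ or $dx_i\wedge dx_k$. The positive measures $\Theta_{j\bar j}$ therefore vanish, and by positivity $\C^t$ lies in the kernel of $\Theta$. Being closed, $\Theta$ is invariant under $\C^t$, hence under $T$. The matrix $(\Theta_{i\bar k})$ is then real, semipositive and depends only on $y$. It is a Hessian because $d\Theta=0$.
\end{proof}

\subsection{Homogeneous bundles}
Put $U_N=(\H^s\times\C^t)/N\Lambda$. A holomorphic bundle $E$ on $X$ is \emph{homogeneous} if, for some $N\ge1$, the action of $V/N\Lambda$ on $U_N$ lifts to a smooth action $v\mapsto\tau_v$ by holomorphic automorphisms of $E$, with $u\tau_vu^{-1}=\tau_{uv}$ for $u\in A$.

\begin{Prop}\label{homog}
A homogeneous bundle has a canonical flat holomorphic connection, compatible with tensor operations. All holomorphic sections and morphisms are parallel.
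\end{Prop}
\begin{proof}
Differentiating the action gives commuting operators $D_v$, $v\in V\otimes\C$, on holomorphic sections. The operators $D_{\partial/\partial x_i}$ and $D_{\partial/\partial w_j}$ define a flat holomorphic connection $\nabla$ on $U_N$, invariant under $V$ and $A$. The operators $N_j=D_{\partial/\partial\bar w_j}$ are $\O$-linear. For $p\geq1$ the holomorphic function $\tr N_j^p$ is $V$-invariant, hence constant, and $A$ multiplies it by a non-trivial character. Thus $N_j$ is nilpotent.

Decompose a holomorphic section over $U_N$ under the torus $V/N\Lambda$. By \eqref{dual}, $N_j$ acts on the component of a non-trivial character by a non-zero scalar, so this component is zero. The section is therefore invariant, hence parallel. This applies also to bundles of homomorphisms, and shows that $\nabla$ does not depend on $\tau$. Finally, for $\lambda\in\Lambda$, the deck transformation $\lambda$ composed with $\tau_{-\lambda}$ is a section of $\operatorname{End}E$ over $U_N$. It is parallel, so $\nabla$ descends to $X$.
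\end{proof}

\subsection{A family of Hermitian metrics}\label{metrics}
Fix a real positive definite matrix $(g^{ik})$. For $\kappa\in\R^t_{>0}$ let $\omega_\kappa$ be the Hermitian metric on $X$ for which a form $\theta=\I\sum\theta_{a\bar b}\,d\zeta_a\wedge d\bar\zeta_b$, where $\zeta=(z,w)$, has trace
\[\hat\theta=\hat\theta_H+\sum_j\kappa_j\hat\theta_j,\qquad \hat\theta_H=\sum g^{ik}y_iy_k\theta_{i\bar k},\qquad\hat\theta_j=y^{-b_j}\theta_{j\bar j}.\]
Integrals over $X$, and the $L^2$ norm $\|\cdot\|$ and product $\langle\cdot,\cdot\rangle$, use the volume form of total mass one. It does not depend on $\kappa$. For $\theta=\ddb f$ we put $Lf=\hat\theta$. In this case $\hat\theta_H$ and every $\hat\theta_j$ have integral zero.

Rescaling the $w_j$ shows that the universal cover of $(X,\omega_\kappa)$ is independent of $\kappa$. Put
\[Y=(\kappa_1\cdots\kappa_t)^{1/n},\qquad\omega_*=Y^2\omega_\kappa.\]
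Norms refer to $\omega_\kappa$ unless they carry a star. The metric $\omega_*$ on $T_y$ arises from a fixed flat metric through multiplication by an element of norm one of $V=K\otimes\R$. By Dirichlet's theorem, such elements form a compact set modulo units. So \emph{after multiplication by suitable units, these flat tori stay in a compact family}. Units preserve $\Lambda$ and the coordinate lines, and commute with $A$. In particular $(X,\omega_\kappa)$ has bounded diameter for $Y\ge1$.

\section{Metrics on reflexive sheaves}
\noindent In sections 3 to 5 we assume $m\ge3$, since OT-surfaces are of Inoue type. Let $\E$ be a reflexive sheaf of rank $r$ on $X$. It is a bundle $E$ outside its singular set $Z$, which has codimension at least three.

\subsection{Admissible metrics}
A \emph{metric} is a smooth Hermitian metric $h$ on $E$. We write $F$ for its curvature, $F_{a\bar b}$ for the coefficients of $\I F$, and $\hat F,\hat F_H,\hat F_j$ for the traces of $\I F$. Put $\Xi=\frac12\tr(F\wedge F)$ and $\en(h)=\|F\|^2$. In a unitary coframe,
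\begin{equation}\label{CW}
\Xi_{a\bar ab\bar b}=|F_{a\bar b}|^2-\tr(F_{a\bar a}F_{b\bar b}),\qquad |F|^2=\sum_{a,b}|F_{a\bar b}|^2=|\hat F|^2+\sum_{a\ne b}\Xi_{a\bar ab\bar b}.
\end{equation}
Let $h=h'e^\xi$ and let $\partial_\tau$ be the $(1,0)$-part of the Chern connection of $h'e^{\tau\xi}$. Following Donaldson \cite{D1}, set
\[G_\tau=\I\tr(\partial_\tau\xi\wedge\bar\partial\xi)\ge0,\qquad B^+=\int_0^1(1-\tau)G_\tau\,d\tau,\qquad B(h,h')=\tr(\xi\,\I F')+B^+.\]
Since $\frac{d}{d\tau}F_\tau=\bar\partial\partial_\tau\xi$, one has
\begin{equation}\label{BC}
\tr\big(\xi(\I F-\I F')\big)=\int_0^1G_\tau\,d\tau-\tfrac12\ddb|\xi|^2,\qquad\Xi(h)-\Xi(h')=\ddb B(h,h').
\end{equation}
The first formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{sub}
|\xi|\,\ddb|\xi|\ge\tr\big(\xi(\I F'-\I F)\big).
\end{equation}

Suppose that $F$, $F'$ and $\xi$ are in $L^2$. Almost every translate of a real linear subspace of dimension at most five misses $Z$. Apply Fubini's theorem to complex lines, complex planes and real $5$-planes in turn. It shows that the positive form $\int G_\tau\,d\tau$ is integrable, that \eqref{BC} holds on $X$ in the sense of currents, and that $\Xi$ is closed on $X$. Moreover
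\begin{equation}\label{B1}
\|B(h,h')\|_{L^1}\le C\|\xi\|\,(\|F'\|+\|\hat F\|).
\end{equation}
Here and below $C$ is independent of $\kappa$, unless otherwise stated.

Given a metric $h_0$ of finite energy, call $h=h_0e^S$ \emph{admissible} if $F$ and $S$ are in $L^2$.

\begin{Prop}\label{exist}
There is a metric $h_0$ of finite energy such that, for all $g$, $\kappa$ and $\eta>0$, the equation
\begin{equation}\label{eq}
\hat F+\eta S=0
\end{equation}
has an admissible solution $h$ with the following property. If $Y\ge1$ and $0<\tau\le1$, there is an admissible metric $h^\tau=he^\xi$ with
\[\|\xi\|^2\le C\tau^2\en(h),\qquad\en(h^\tau)\le C\en(h),\qquad\sup|\hat F(h^\tau)|^2\le C\tau^{-m}\en(h).\]
\end{Prop}
\begin{proof}
We use three standard facts about bundles on compact Hermitian manifolds. First, \eqref{eq} is solvable for any background metric and any positive function $\eta$. This is the continuity method of \cite{UY}, \cite[Ch.~3]{LT}, run along a path of background metrics; for fixed $\eta>0$ it rests only on the maximum principle. Second, the flow $h^{-1}\dot h=-\hat F$ exists for all time, and $(\partial/\partial\tau-L)|\hat F|\le0$. Third, for both equations local $C^0$ bounds give local $C^\infty$ bounds. For the last two facts see \cite[\S\S2--3]{ZZZ}.

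Let $\pi:\widetilde X\to X$ be a composition of blow-ups over $Z$ such that $\pi^*\E/\text{torsion}$ is locally free. There is a function $\psi\le0$, with logarithmic poles on $\pi^{-1}(Z)$, such that $\omega_\delta=\pi^*\omega_\kappa+\delta\,\ddb\psi$ extends to a Hermitian metric on $\widetilde X$ for small $\delta>0$. It is uniformly equivalent to $\pi^*\omega_\kappa+\delta\widetilde\omega$, where $\widetilde\omega$ is a fixed metric. In this paragraph and the next two, bounds are uniform in $\delta$ only. The forms $d\omega_\delta$ and $\partial\bar\partial\omega_\delta$ are bounded for $\omega_\delta$. So the function $L_\delta^*1$ is bounded, and it tends to zero smoothly outside $Z$. Choose bounded smooth functions $\gamma_\delta\ge|L_\delta^*1|$ with the same property. For smooth metrics $h=h'e^\xi$ on $(\widetilde X,\omega_\delta)$, \eqref{CW} and \eqref{BC} give
\begin{equation}\label{crude}
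\|F\|^2\le\|\hat F\|^2+C\Big|\int\Xi(h')\wedge\omega_\delta^{m-2}\Big|+C\int|\xi|\,(|\xi|+|F'|+|\hat F|).
\end{equation}

First fix one $\omega_\kappa$ and a smooth metric $h'$, and solve $\hat F+\xi=0$. Call the solution $h_{0,\delta}$. By \eqref{sub}, $L_\delta(|\xi|+C\psi)\ge|\xi|-C'$, hence $|\xi|\le C(1+|\psi|)$. As $|F'|\,\omega_\delta^m\le C\widetilde\omega^m$, \eqref{crude} bounds the energy of $h_{0,\delta}$. A subsequence converges smoothly outside $Z$ to a metric $h_0$ of finite energy.

Now let $g,\kappa,\eta$ be arbitrary. Solve $\hat F+(\eta+\gamma_\delta)S=0$ with background $h_{0,\delta}$. Then \eqref{BC} gives $\eta\|S\|\le\|\hat F(h_{0,\delta})\|$, and \eqref{crude} bounds the energy. Run the flow from this solution up to time one. The norms $\|\hat F\|$ and $\|S\|$ stay bounded, hence so does the energy. Subsolutions bounded in $L^2$ are locally bounded outside $Z$. A subsequence therefore converges to an admissible solution $h$ of \eqref{eq} and to a flow of admissible metrics $h^\tau$ starting at $h$.

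The function $f=|\hat F(h^\tau)|$ is bounded in $L^2$ and is a subsolution outside $Z$. It is a subsolution on $X$, because $Z$ has cut-off functions tending to $1$ in $W^{2,2}$. Hence $\|f\|\le\|\hat F(h)\|$, which bounds $\xi$. The bound on $\en(h^\tau)$ follows from \eqref{CW}, \eqref{BC} and \eqref{B1}. As $X$ has bounded diameter, the integral of $f^2$ over a unit ball of the universal cover is at most $C\|f\|^2$. The parabolic mean value inequality on that ball gives the last estimate.
\end{proof}

From now on $h_0$ is fixed, and a \emph{solution} is one given by this proposition.

\subsection{Donaldson functionals in one direction}
For admissible metrics put $\mu_j(h,h')=\int_X\hat B_j(h,h')$ and $\mu_j(h)=\mu_j(h,h_0)$.

\begin{Lem}\label{cocycle}
If $h=h'e^\xi$, then $\langle\hat F_H-\hat F'_H,\xi\rangle\ge0$ and
\[\langle\hat F_j',\xi\rangle\le\mu_j(h,h')=\mu_j(h)-\mu_j(h')\le\langle\hat F_j,\xi\rangle.\]
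\end{Lem}
\begin{proof}
The inequalities follow from \eqref{BC}. For the equality write $h_\tau=h'e^{\tau\xi}=h_0e^{S_\tau}$. The function $\Psi_\tau=B^+_{j\bar j}(h_\tau,h_0)$ is a positive Hermitian form in $\partial S_\tau/\partial\bar w_j$. Its eigenvalues are $(e^x-x-1)/x^2$, where $x$ runs over the differences of eigenvalues of $S_\tau$. Its value on $\dot S_\tau$ is thus at most $|\xi|^2$. So Donaldson's first variation formula reads
\[\tfrac{d}{d\tau}B_{j\bar j}(h_\tau,h_0)=\tr(\xi F_{\tau,j\bar j})+\operatorname{Re}\partial_{w_j}v_\tau,\qquad|v_\tau|\le C|\xi|\,\Psi_\tau^{1/2}.\]
The first term on the right integrates in $\tau$ to $B_{j\bar j}(h_\tau,h')-\frac14\partial_{w_j}\partial_{\bar w_j}|\tau\xi|^2$. Test the formula against the square of a cut-off function on each $w_j$-line missing $Z$. Gronwall's lemma and Fubini's theorem show that $\Psi_\tau$, hence $v_\tau$, is bounded in $L^1(X)$. So the divergence terms have integral zero.
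\end{proof}

For $j\ne l$ put $c_{jl}=\int_Xy^{-b_j-b_l}\Xi_{j\bar jl\bar l}$, and put $c_{jj}=0$. The form $\Xi^\natural|_V$ is constant, $A$-invariant and independent of $h$. Hence $c_{jl}$ is independent of $h$, and $c_{jl}=0$ unless $b_j+b_l=0$. Next put
\[Q(b)=(b^ib^k-\delta_{ik}b^i)_{i,k},\qquad Q_j=\tfrac14\sum g^{ik}Q(b_j)_{ik}.\]
Thus $Q(b)$ is the Hessian of $y^b$ at $(1,\dots,1)$. Passing from $h_0$ to $h$ adds $\frac14\partial_{y_i}\partial_{y_k}B^\natural_{j\bar j}$ to $\Xi^\natural_{i\bar kj\bar j}$. Integration by parts gives
\[\int_Xy^{-b_j}\sum g^{ik}y_iy_k\,\Xi_{i\bar kj\bar j}=Q_j\mu_j(h)+q_j,\]
with $q_j$ independent of $h$. By \eqref{CW},
\begin{equation}\label{pair}
\langle\hat F_H,\hat F_j\rangle\ge-Q_j\mu_j(h)-q_j,\qquad\langle\hat F_l,\hat F_j\rangle\ge-c_{jl}.
\end{equation}

As $\Xi(h_0)$ is closed, $\operatorname{Re}\Xi^\natural_{i\bar kj\bar j}(h_0)=\frac14\partial_{y_i}\partial_{y_k}\phi_j$ for some function $\phi_j(y)$. Say that $j$ is \emph{untwisted} if $\phi_j$ can be chosen with $\phi_j(uy)=u^{b_j}\phi_j(y)$ for $u\in A$. After making such a choice we put
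\[\lambda_j(h)=\mu_j(h)+\int_Xy^{-b_j}\phi_j,\qquad\text{so that}\qquad Q_j\mu_j+q_j=Q_j\lambda_j.\]
The obstruction is a cocycle of $A$ with values in the affine functions. A non-trivial character of $A$ has no cohomology. So by lemma \ref{nonzero}, $j$ is untwisted unless $b_j$ is a standard basis vector, and in that case $Q_j=0$.

\begin{Lem}\label{energy}
a) A solution satisfies
\[\en(h)\le C(1+\|S\|^2)+4\sum_j\kappa_j(Q_j\mu_j(h)+q_j)+2\sum_{j,l}\kappa_j\kappa_lc_{jl}.\]
b) Let $h=h'e^\xi$ and $h'$ be solutions for $\kappa$ and $\kappa'$, with the same $g$ and $\eta$. Then $\|S\|\le\|S'\|+\|\xi\|$ and
\[\eta\|\xi\|^2\le\sum_j(\kappa_j-\kappa_j')\big(\mu_j(h')-\mu_j(h)\big).\]
\end{Lem}
\begin{proof}
a) Integrate \eqref{CW}. Only the terms in which $a$ and $b$ both belong to $\H^s$ remain to be estimated. Their integral differs from its value at $h_0$ by at most $C$ times the $L^1$ norm of the block $(y_iy_kB_{i\bar k})$. By \eqref{BC} this is at most $C\|S\|(1+\|\hat F_H\|)\le\frac12\en(h)+C(1+\|S\|^2)$.

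b) The Hermitian forms on a fibre make up a symmetric space of non-positive curvature, with distance $|\xi|$. Hence $|S|\le|S'|+|\xi|$ and $\tr((S-S')\xi)\ge|\xi|^2$. Pair the difference of the two equations with $\xi$ and use lemma \ref{cocycle}.
\end{proof}

Let $\Sigma$ be the simplex $\{b:\ b^i\ge0,\ |b|\le1\}$.

\begin{Lem}\label{disc}
Let $h$ be admissible. If $b_j\notin\Sigma$, then $\lambda_j(h)\ge0$. If $b_j\in\Sigma$, then for all $R\ge2$
\[\mu_j(h)\ge-CR^{-|b_j|}(\|S\|+R)-C'\log R,\]
where $C'=0$ if $j$ is untwisted.
\end{Lem}
\begin{proof}
Fix $J\subset\{1,\dots,s\}$ and put $\beta=\sum_{i\in J}b_j^i$. For $\zeta\in\H$ put $\rho=\operatorname{Im}\zeta$. For a point $p$, let $p\cdot\zeta$ be obtained by replacing $z_i$ with $x_i+\zeta y_i$ for $i\in J$. The map $p\mapsto p\cdot\zeta$ descends to $X$ and preserves the measure. Let $\Delta\subset\H$ be a closed disc with $\I$ in its interior. Let $\varpi$ and $G$ be its harmonic measure and Green function, normalized by $\int f\,d\varpi-f(\I)=\int_\Delta Gf_{\zeta\bar\zeta}$. Let $\chi:\Delta\to[0,1]$ be smooth. We claim that
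\begin{equation}\label{green}
\mu_j(h)\int\chi\rho^\beta d\varpi+a\int_\Delta G\rho^{\beta-2}\ge-C\Big(\|S\|\int\chi\,d\varpi+\int_\Delta G\rho^{-2}\Big).
\end{equation}
Here $a=\int_Xy^{-b_j}\sum_{i,k\in J}y_iy_k\Xi_{i\bar kj\bar j}(h_0)$, which equals $\frac14\beta(\beta-1)\lambda_j(h_0)$ if $j$ is untwisted.

For almost all $p$, the surface $\Delta\times\C$ swept out by translating $p\cdot\Delta$ in the direction $w_j$ misses $Z$. On it there is a unique smooth metric $h_1=h_0e^{S_1}$ which is flat on every disc and equals $h_0e^{\chi S}$ on the boundary circles \cite{D2}. Put $B=B(h_1,h_0)$. By \eqref{CW} and \eqref{BC},
\[0\le\Xi_{\zeta\bar\zeta j\bar j}(h_1)=\Xi_{\zeta\bar\zeta j\bar j}(h_0)+\partial_\zeta\partial_{\bar\zeta}B_{j\bar j}+\partial_{w_j}\partial_{\bar w_j}B_{\zeta\bar\zeta}-2\operatorname{Re}\partial_{w_j}\partial_{\bar\zeta}B_{\zeta\bar j}.\]
Multiply by $G\,y^{-b_j}(p)$, integrate over $\Delta$ and over $p\in X$, and drop the last two terms for the moment. On $\partial\Delta$ we have $B_{j\bar j}\le\chi B_{j\bar j}(h,h_0)$. At $\zeta=\I$ we discard $B^+_{j\bar j}\geq0$ and use the bound $|S_1|\le\int\chi|S|\,d\varpi+\int G|F_{\zeta\bar\zeta}(h_0)|$, which follows from \eqref{sub}. This gives \eqref{green}.

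To justify dropping the two terms, replace the Dirac mass at $\I$ by a smooth positive probability density $\nu$ on $\Delta$, and insert a cut-off function $\vartheta(w_j/\ell)^2$. After integration by parts, the contribution of $B^+_{\zeta\bar j}$ is at most $\nu\vartheta^2B^+_{j\bar j}+C_\nu\ell^{-2}B^+_{\zeta\bar\zeta}$. The first summand is absorbed by the term we discarded. Per unit area, the other errors are $O(1/\ell)$ times the mean over $p$ of $\int_\Delta(B^+_{\zeta\bar\zeta}+|S_1||F(h_0)|)$. This mean is finite. Indeed $h_1$ minimizes $\int_\Delta B_{\zeta\bar\zeta}(\cdot,h_0)$ for its boundary values, and the competitor $h_0e^{\chi S}$ has $B^+_{\zeta\bar\zeta}\le C(B^+_{\zeta\bar\zeta}(h,h_0)+|S|^2)$. Let $\ell\to\infty$, and then let $\nu$ tend to the Dirac mass. The claim follows.

Green's formula gives
\[\int G\rho^{-2}\le-4\log\min\rho,\qquad\int G\rho^{-1}\le4\log\max\rho,\qquad\tfrac14\beta(\beta-1)\int G\rho^{\beta-2}=\int\rho^\beta d\varpi-1.\]
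If $b_j\notin\Sigma$, choose $J$ with $\beta\notin[0,1]$. Take $\chi=1$ and the disc with diameter $[\I/R,\I R]$. Then $\lambda_j(h)\int\rho^\beta d\varpi\ge-C(\|S\|+\log R)$, while $\int\rho^\beta d\varpi\ge c\max(R^{-\beta},R^{\beta-1})$. Letting $R\to\infty$ gives $\lambda_j(h)\ge0$.

If $b_j\in\Sigma$, take $J=\{1,\dots,s\}$ and the disc with diameter $[\I/2,\I R]$. Take $\chi$ equal to $0$ on the lower half of the circle and to $1$ on its top quarter. Then $\int\chi\,d\varpi\asymp R^{-1}$ and $\int\chi\rho^\beta d\varpi\asymp R^{\beta-1}$. The term containing $a$ is $O(1)$ if $j$ is untwisted and $O(\log R)$ otherwise. So \eqref{green} gives the assertion.
\end{proof}

\section{Connections of small energy}
\noindent In this section $Y$ is large and distances are measured with $\omega_*$. Given $y$, let $\omega^0$ be the flat K\"ahler metric on $U$ with constant coefficients that agrees with $\omega_*$ along $T_y$. The \emph{tube} of radius $\varrho$ is the $\varrho$-neighbourhood of $T_y$ for $\omega^0$. On it $|\omega_*-\omega^0|\le C\varrho/Y$, provided $\varrho\le cY$. We write $I(y,\varrho)$ for the integral of $|F|_*^2$ over this tube, with the volume form of $\omega_*$.

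\subsection{Local estimates}
We begin with a variant of Price's monotonicity formula \cite{P}. The gain of two in the exponent for tubes comes from the type of $F$.

\begin{Lem}\label{mono}
Let $h$ be admissible and $M=\sup|\hat F|_*$. Let $I(\varrho)$ be the energy in concentric tubes, with $(q,D,\varrho_0)=(s-2,s,cY)$, or in concentric balls, with $(q,D,\varrho_0)=(2m-4,2m,c)$. Then for $\varrho\le\varrho_0$
\[\varrho^{-q}I(\varrho)\le C\big(\varrho_0^{-q}I(\varrho_0)+\varrho_0^{D-q}M^2\big).\]
\end{Lem}
\begin{proof}
We may compute with $\omega^0$, in centred orthonormal coordinates. The mean curvature for $\omega^0$ satisfies $|\hat F^0|\le M+C(\varrho/\varrho_0)|F|$. Let $\gamma$ be a real $(1,1)$-form with eigenvalues $\gamma_a$. By \eqref{CW}, $\Xi\wedge\gamma\wedge(\omega^0)^{m-3}$ is a fixed positive multiple of
\[\textstyle\frac12\big(\sum_a\gamma_a\big)|F|^2-\sum_{a,b}\gamma_a|F_{a\bar b}|^2+O(|\gamma||F||\hat F^0|).\]
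Its integral is zero for $\gamma=d(\chi(\varrho)\theta)$, where $\chi$ is a decreasing cut-off function. For tubes take $\theta=-\sum y_i\,dx_i$. Then $\gamma$ is $\chi\sum dx_i\wedge dy_i$ plus $\varrho\chi'$ times a positive form of rank one and trace one. So the main term is at least $\frac12(q\chi+\varrho\chi')|F|^2$. For balls take the radial primitive of $\omega^0$, which gives $\frac14(q\chi+\varrho\chi')|F|^2$.

Let $\chi$ tend to a step function and put $\eps=(\varrho/\varrho_0)^{1/2}$. Using $|F||\hat F^0|\le C\eps|F|^2+\eps^{-1}M^2$, we obtain $(q-C\eps)I\le\varrho I'+C\eps^{-1}M^2\varrho^D$. Integrating this proves the lemma.
\end{proof}

\begin{Lem}\label{reg}
Consider a sequence of parameters with $Y\to\infty$, of points $y$ and of admissible metrics, such that $\sup|\hat F|_*\to0$ and $I(y,2)\to0$. Then the unit tube eventually misses $Z$. Along a subsequence, after multiplication by units and in suitable unitary frames, the Chern connections converge uniformly on this tube to $d+a_0$, with $a_0$ constant and diagonal.
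\end{Lem}
\begin{proof}
By lemma \ref{mono}, $\varrho^{4-2m}\int_{B_\varrho}|F|_*^2\to0$, uniformly over small balls centred in the tube of radius $3/2$. Fix $p>2m$. We claim that $\varrho^{2-2m/p}\|F\|_{L^p(B_\varrho)}\to0$, uniformly over those balls for which $B_{2\varrho}$ misses $Z$.

If not, consider at each point the radius at which this quantity reaches a small fixed value $\eps_1$. Rescale at a point where that radius is smallest relative to the distance to $\partial B_{2\varrho}$. We get connections on $B_2\subset\C^m$ with $\|F\|_{L^p(B_1)}=\eps_1$, $\|F\|_{L^p(B_2)}\le C\eps_1$, $\|F\|_{L^2}\to0$ and $\sup|\hat F|\to0$. In Uhlenbeck's gauge \cite{U} the connection matrices tend to zero weakly in $W^{1,p}$, hence uniformly. The gauge condition, the equation $F^{0,2}=0$ and the value of $\hat F$ form an overdetermined elliptic system. So the convergence is strong on $B_1$, a contradiction.

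Suppose now that $Z$ meets the open tube of radius $3/2$. Take a general point of a component of $Z$, of codimension $c\ge3$, and a transversal $c$-plane through it. There $\E$ has depth at least $m-c+2$. By generic flatness its restriction $\E'$ to the plane is reflexive, with an isolated singular point. Rescale a very small spherical shell around this point to unit size. The shell is simply connected. So by the claim and Uhlenbeck's compactness theorem, $\E'$ is given on it by $\bar\partial+a$ with $\sup|a|$ as small as we like.

Since $c\ge3$, the $(0,1)$-forms on the shell in the domains of $\bar\partial$ and $\bar\partial^*$ satisfy $\|f\|\le C(\|\bar\partial f\|+\|\bar\partial^*f\|)$ \cite{Sh}. This estimate persists for $\bar\partial+a$. We can therefore correct the constant frame by small sections, and obtain a holomorphic frame on a smaller shell. By Hartogs' theorem for reflexive sheaves it extends to a map $\O^r\to\E'$ on the ball, whose determinant has no zero. So $\E'$ is free. The fibre of $\E$ at our point then has dimension $r$, which contradicts the definition of $Z$.

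Thus $\|F\|_{L^p}\to0$ on the unit tube. Uhlenbeck's compactness theorem gives a flat unitary limit, which is diagonal because $\pi_1(T)$ is abelian.
\end{proof}

For a unitary connection $d+a$ on the trivial bundle over $T$, put
\[\mathrm{CS}=\tfrac12\tr\big(a\wedge da+\tfrac23a\wedge a\wedge a\big)^\natural\in\textstyle\bigwedge^3V^*.\]
Modulo the lattice $\mathcal L=4\pi^2H^3(T,\Z)$, it does not depend on the frame. The following estimate is modelled on the analysis of flat connections on $3$-tori in \cite{MMR}.

\begin{Lem}\label{cs}
There is $\delta\in(0,\frac14]$, depending only on $r$, such that in the situation of lemma \ref{reg} one eventually has, in a suitable frame on $T_y$,
\[|\mathrm{CS}|_*\le C\eps^{1+\delta},\qquad\big|\mathrm{CS}|_{\C^t}\big|_*\le C\eps^2,\qquad\text{where }\eps^2=(|F|_*^2)^\natural(y).\]
\end{Lem}
\begin{proof}
It suffices to argue along a subsequence, with limit $\nabla_0=d+a_0$. Choose the frame so that gauge equivalent diagonal entries of $a_0$ are equal. The harmonic forms with values in $\operatorname{End}\C^r$ are then the constant forms commuting with $a_0$. By the slice theorem \cite[Ch.~8]{W}, write the connection as $\nabla_0+a_1+b$. Here $a_1$ is harmonic, $b$ is coclosed and orthogonal to the harmonic forms, and both are small in $L^p$. With $a=a_0+a_1$,
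\[F=a\wedge a+\nabla_0b+[a_1,b]+b\wedge b.\]
The first term is harmonic, the second is exact, and the last two are $o(\|b\|_{W^{1,2}})$ in $L^2$. Hence $|a\wedge a|+\|b\|_{W^{1,2}}\le C\eps$, and
\[\mathrm{CS}(v_1,v_2,v_3)=\tr\big(a(v_1)[a(v_2),a(v_3)]\big)+O(\eps^2).\]
The gradient of this cubic polynomial consists of commutators. So the first estimate follows from \L ojasiewicz's gradient inequality.

The harmonic part of $F$ is $a\wedge a+O(\eps^2)$. Since $F$ has type $(1,1)$, we get $[a(v),a(v')]=O(\eps^2)$ whenever $v,v'\in\C^t\otimes_\R\C$ have the same type. Among three vectors of pure type, two have the same type. This gives the second estimate.
\end{proof}

\subsection{A criterion for homogeneity}
\begin{Prop}\label{crit}
Suppose that, for fixed $g$, $\eta$ and $\delta>0$, there is a sequence of solutions with $Y\to\infty$ and $\en(h)\le CY^{2-\delta}$. Then $\E$ is a homogeneous bundle.
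\end{Prop}
\begin{proof}
Replace $h$ by the metric $h^1$ of proposition \ref{exist}. Then $I(y,cY)\le CY^{s-4}\en$ and $M^2\le CY^{-4}\en$, where $\en$ is the energy of the solution. By lemma \ref{mono},
\begin{equation}\label{morrey}
\varrho^{2-s}I(y,\varrho)\le CY^{-\delta}\qquad\text{for all $y$ and all }\varrho\le cY.
\end{equation}
So lemma \ref{reg} applies to every sequence of points $y$. In particular $Z=\emptyset$.

\emph{Step 1: the limit holonomies are torsion.} For $\gamma\in\Lambda$ let $H_\gamma(y)$ be the mean trace of the holonomy along the closed geodesics of $T_y$ of class $\gamma$. If $\gamma$ has bounded length, then $|dH_\gamma|_*\le C(|F|_*)^\natural$. By \eqref{morrey} and Poincar\'e's inequality, the means of $H_\gamma$ over concentric balls of radii $\varrho$ and $2\varrho$ differ by $O(Y^{-\delta/2})$. Its oscillation on unit balls tends to zero by lemma \ref{reg}. So its oscillation over distances $O(Y)$ is $o(1)+O(Y^{-\delta/2}\log Y)$.

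Fix $u\in A\setminus\{1\}$. Since $H_{u\gamma}(uy)=H_\gamma(y)$, the unit $u$ permutes the $r$ holonomy characters of any limit $d+a_0$. These are therefore trivial on $(u^{r!}-1)\Lambda$, which contains some $N\Lambda$. Consequently, over each unit tube of $X_N=U_N/A$, the bundle has a unitary frame with connection matrix $O(\eps)$, where $\eps\to0$ uniformly.

\emph{Step 2: comparison with a bundle on the base.} Cover $\R^s_{>0}/A$ by unit balls with bounded overlap, and let $f_\nu$ be such frames. Take subordinate real functions $\chi_\nu(y)$ with bounded derivatives and $\sum\chi_\nu^2=1$. The maps $\chi_\nu f_\nu^{-1}$ embed $E$ isometrically in a trivial bundle, as the image of the projection $\Pi=(\chi_\mu\chi_\nu f_\mu^{-1}f_\nu)$. The matrices $f_\mu^{-1}f_\nu$ have derivative $O(\eps)$. Hence $\Pi\,d$ is $O(\eps)$-close to the Chern connection, its curvature $\Pi\,d\Pi\wedge d\Pi$ is $O(\eps)$, and $\Pi-\Pi^\natural=O(\eps)$ in $C^1$.

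Let $\Pi_0$ be the spectral projection of $\Pi^\natural$ for the eigenvalues near $1$. It identifies $E$ with the pull-back of a bundle on $\R^s_{>0}/A$, whose connection $\Pi_0d$ has curvature $O(\eps)$. Let $\bar\partial_0$ be the $(0,1)$-part of the pulled back connection. Then $\bar\partial_E=\bar\partial_0+a$ with $\sup|a|_*=O(\eps)$. Averaging over the fibres now makes sense for forms with values in $\operatorname{End}E$, and commutes with $\bar\partial_0$ and $\bar\partial_0^*$.

\emph{Step 3: Kuranishi's gauge.} For a form $f$ of type $(0,0)$ or $(0,1)$ with $f^\natural=0$, the Weitzenb\"ock formula and Poincar\'e's inequality on the fibres give
\begin{equation}\label{gap}
\|f\|_{W^{1,2}}\le C(\|\bar\partial_0f\|_{L^2}+\|\bar\partial_0^*f\|_{L^2}).
\end{equation}
Let $\|\cdot\|_{k,p}$ be the supremum of the $W^{k,p}$ norms over unit tubes, with $p>2m$. If $b^\natural=0$, the equation $\bar\partial_0^*\bar\partial_0f=\bar\partial_0^*b$ has a unique solution with $f^\natural=0$, and $\|f\|_{1,p}\le C\|b\|_{0,p}$. Indeed, testing against $e^{-c\operatorname{dist}(y,y_0)}f$ with $c$ small and using \eqref{gap} bounds $\|f\|_{1,2}$. Interior estimates do the rest.

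By the contraction principle there is $f$ with $f^\natural=0$ and $\|f\|_{1,p}=O(\eps)$ such that
\[a'=(1+f)^{-1}\big(\bar\partial_0f+a(1+f)\big)\quad\text{satisfies}\quad\bar\partial_0^*b=0,\quad\text{where }b=a'-a'^{\natural}.\]
It is smooth by elliptic regularity. The operator $\bar\partial_0+a'$ is integrable and $\bar\partial_0^2$ is invariant, so $\bar\partial_0b=(a'\wedge a')^\natural-a'\wedge a'$. By Sobolev's inequality on unit tubes, the $L^2$ norm of the right side is at most $C\|a'\|_{0,p}\|b\|_{W^{1,2}}$. For small $\eps$, \eqref{gap} gives $b=0$. So the holomorphic structure is invariant under the action of $V/N\Lambda$ on the pulled back bundle, and $E$ is homogeneous.
\end{proof}

\section{Reflexive sheaves on OT-manifolds}
\noindent Let $p(b)$ be the number of indices $j$ with $b_j=b$. Call $b$ \emph{dominant} if $p(b)>p(-b)$. We distinguish two cases.

\subsection{The non-convex case}
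\begin{Prop}\label{caseI}
Suppose that some dominant $b\notin\Sigma$ has $Q(b)$ not semipositive. Then $\E$ is a homogeneous bundle.
\end{Prop}
\begin{proof}
Choose $g$ with $Q=\frac14\sum g^{ik}Q(b)_{ik}<0$, and let $J=\{j:b_j=b\}$. For powers of two $1\le\rho\le R$, put $\kappa_j=\rho$ on $J$, $\kappa_l=1/R$ if $b_l=-b$, and $\kappa_l=1$ otherwise. All the products $\kappa_j\kappa_lc_{jl}$ are then bounded. Put $\Phi=\rho\sum_J\hat F_j$ and $\lambda=\sum_J\lambda_j$. By lemma \ref{disc}, $\lambda\ge0$. Pairing \eqref{eq} with $\Phi$ and using \eqref{pair} gives
\[\rho|Q|\lambda+\|\Phi\|^2\le C+\eta\|\Phi\|\|S\|,\qquad\text{hence}\qquad\rho\lambda\le C_1(1+\eta^2\|S\|^2),\]
with $C_1$ independent of $\eta$. By lemma \ref{energy}~b), doubling $\rho$ increases $\|S\|$ by at most $(C_1/\eta)^{1/2}+(C_1\eta)^{1/2}\|S\|$. For $\rho=1$ we have $\eta\|S\|\le\|\hat F(h_0)\|\le C$. If $\eta$ is fixed small enough, we obtain $\|S\|^2\le CR^{1/n}$ for $\rho=R$.

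For this solution $Y^n=R^{p(b)-p(-b)}\ge R$. In lemma \ref{energy}~a) the terms with $j\in J$ are non-positive. For the other indices $\kappa_l\le1$, so $\kappa_l|\mu_l|\le C\|S\|(1+\en^{1/2})$ by lemma \ref{cocycle}. Thus $\en\le C(1+\|S\|^2)\le CY$, and proposition \ref{crit} applies.
\end{proof}

\subsection{The convex case}
\begin{Prop}\label{caseII}
Suppose that $Q(b)\ge0$ for every dominant $b\notin\Sigma$, and that $X$ is not of Inoue type. Then $\E$ is a homogeneous bundle.
\end{Prop}
\begin{proof}
\emph{Step 1: choice of the metrics.} If $Q(b)\ge0$, then $b$ has at most one positive coordinate, and this coordinate is at least $1$. So for dominant $b$ the number $k(b)=\sum_i\min(\max(b^i,0),1)$ lies in $[0,1]$. Put $k(-b)=-k(b)$, and $k=0$ for all other vectors. From $\sum b_j=(1,\dots,1)$ we get $\sum k(b_j)\ge s$. After scaling down we have numbers $k_j\in[-1,1]$ with
\[\sum k_j=s,\qquad k_j\le|b_j|\ \text{ if }b_j\in\Sigma,\qquad k_j+k_l=0\ \text{ if }b_j+b_l=0.\]
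In particular $s\le t$.

If $s=t$, then all $k_j$ equal $1$ and all $b_j$ are dominant. We claim that in this case
\begin{equation}\label{one}
|b_j|=1\quad\text{for all }j.
\end{equation}
It is enough to show $|b_j|\ge1$, which is clear for $b_j\in\Sigma$. Otherwise we may assume $b_j^1\ge1$. For $v=(1,\theta,\dots,\theta)$ with $0\le\theta\le1$ one has $0\le Q(b_j)(v,v)\le(b_j\cdot v)^2-b_j\cdot v$. So $b_j\cdot v$ stays at least $1$ as $\theta$ goes from $0$ to $1$.

Take $g^{ik}=\delta_{ik}$, $\eta>\max(1,Q_1,\dots,Q_t)$ and $\kappa_j=R^{1+k_j}$, so that $Y=R^{m/n}$. Let $h_R=h_0e^{S_R}$ be a solution and let $\en=\en(h_R)$.

\emph{Step 2: a first bound.} The numbers $\kappa_j$ and $\kappa_j\kappa_lc_{jl}$ are $O(R^2)$. Pair \eqref{eq} with $\kappa_j\hat F_j$. By \eqref{pair} and lemma \ref{cocycle}, $(\eta-Q_j)\kappa_j\mu_j\le CR^2$. By lemma \ref{disc}, $\kappa_j\mu_j\ge-CR(\|S_R\|+R)$, with an extra term $-CR^2\log R$ if $j$ is twisted. Pairing \eqref{eq} with $S_R$ gives $\eta\|S_R\|^2\le C\|S_R\|-\sum\kappa_j\mu_j$. Since $Q_j=0$ for twisted $j$, these inequalities and lemma \ref{energy}~a) yield
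\begin{equation}\label{first}
\en\le C(R^2+\|S_R\|^2)\le CR^2\log R,\qquad\text{and }\en\le CR^2\text{ if all $j$ are untwisted.}
\end{equation}

If $s=t$, then $\en\le CR^2$ holds in any case along a subsequence. Indeed, put $d_\nu=\sum_j(\mu_j(h_{2^{\nu-1}})-\mu_j(h_{2^\nu}))$ and $a_\nu=2^{-\nu}\|S_{2^\nu}\|$. Lemma \ref{energy}~b) gives $d_\nu\ge0$ and $a_\nu\le\frac12a_{\nu-1}+d_\nu^{1/2}$. Lemma \ref{disc} gives $\sum_{\nu\le N}d_\nu\le CN$. Hence $\liminf a_\nu<\infty$.

\emph{Step 3: Chern--Simons invariants.} Put $\tau=(\log R)^{-2}$ and $h_R'=h_R^\tau$. For $h'_R$ we have $\sup|\hat F|_*\le R^{1+o(1)}Y^{-2}\to0$. Let $f(y)=(|F(h_R')|^2)^\natural$. Fix a compact box $\mathcal B\subset\R^s_{>0}$ containing a fundamental domain of $A$ and its translates by a set of generators. The mean of $I(y,2)$ over $\mathcal B$ is $O(Y^{-4}\en)=O(R^{-2s/n}\log R)$. Call $y\in\mathcal B$ \emph{good} if $I(y,2)\le R^{-s/n}$ and $f(y)\le(R\log R)^2$. The other points have measure $o(1)$, and lemmas \ref{reg} and \ref{cs} apply uniformly at good points. In particular the open set $\Omega$ of those $y$ for which $T_y$ misses $Z$ and $E|_{T_y}$ is smoothly trivial is not empty. Hence $\Xi^\natural|_V=0$, and all $c_{jl}$ vanish.

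As $\Xi(h_0)$ is closed, there is a function $P(h_0)\in W^{1,1}_{\rm loc}(\R^s_{>0},\bigwedge^3V^*)$ with
\begin{equation}\label{dP}
\partial P/\partial y_i=(\iota_{\partial/\partial y_i}\Xi^\natural)|_V.
\end{equation}
We can normalize it so that $P\equiv\mathrm{CS}$ modulo $\mathcal L$ on $\Omega$. To see this, take a general segment $[y,y']$ with ends in $\Omega$ and a subtorus $T^3\subset T$. The translates of $T^3\times[y,y']$ that meet $Z$ form a set of codimension at least two in $T/T^3$. On any other translate, $\int\Xi$ differs from the difference of the two boundary Chern--Simons integrals by an element of $4\pi^2\Z$. This element is constant by connectedness, and it remains to average over the translates.

For admissible $h$ put $P(h)=P(h_0)+d^cB(h,h_0)^\natural|_V$, where $d^c=\frac1{2\I}(\partial-\bar\partial)$. Then \eqref{dP} holds for $h$. So does the congruence on $\Omega$, because the variation of $\mathrm{CS}$ is $d^c\tr(h^{-1}\dot h\,\I F)^\natural|_V$. Moreover
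\begin{equation}\label{PP}
P(h)-P(h')=d^cB(h,h')^\natural|_V=-\tfrac12\sum_idx_i\wedge\partial_{y_i}B(h,h')^\natural|_V,
\end{equation}
since both sides have the same derivatives and agree on $\Omega$.

As $\Xi$ has type $(2,2)$ and $\Xi^\natural|_V=0$, formula \eqref{dP} has three consequences. The component $P|_{\C^t}$ is constant. So are the components in $dx\wedge dw\wedge dw$ and $dx\wedge d\bar w\wedge d\bar w$. Finally, let $W$ be the space of real forms spanned over $\C$ by the $dx_i\wedge dw_j\wedge d\bar w_l$. The component $P^W$ satisfies
\begin{equation}\label{curl}
\textstyle\sum_idx_i\wedge\partial P^W/\partial y_i=0.
\end{equation}

Put $P_R=P(h_R')$, so that $\int_{\mathcal B}|\nabla P_R|\le C\en$. By lemma \ref{cs}, for good $y$ there is $\alpha(y)\in\mathcal L$ with
\begin{equation}\label{near}
|P_R(y)-\alpha(y)|\le CY^{1-2\delta}f^{(1+\delta)/2}\le CYf^{1/2},\qquad\big|(P_R(y)-\alpha(y))|_{\C^t}\big|\le CY^{-1}f.
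\end{equation}

\emph{Step 4: there is $\alpha_R\in\mathcal L$ with $\alpha(y)=\alpha_R$ outside a set of measure $o(1)$.} If $s=t$, we prove this along any sequence with $\en\le CR^2$.

Take the metric $\omega_\kappa$ on $V$ at $y=(1,\dots,1)$. Multiply lengths in $\R^s$ by $R^\gamma$ and lengths in $\C^t$ by $R^\beta$, where $s\gamma+2t\beta=m$. Call the resulting norm $|\cdot|_\circ$. The covolume of $\Lambda$ is fixed, so $\mathcal L$ is uniformly discrete for this norm, as in \ref{metrics}. If $s=t$ take $\beta=\frac12$ and $\gamma=1$. If $s<t$ take $\beta$ slightly smaller than $\frac12$, so that $\gamma+2\beta>2$. On $3$-forms that vanish on $\C^t$ we have $|\cdot|_\circ\le CR^{-\gamma-2\beta}|\cdot|$, and on the remaining component $|\cdot|_\circ\le CR^{-3\beta}|\cdot|$. Since $\frac12<\frac mn<1$, \eqref{near} shows that $|P_R(y)-\alpha(y)|_\circ\to0$ uniformly for good $y$.

By Poincar\'e's inequality there is a good point $y_R$ with $\int_{\mathcal B}|P_R-P_R(y_R)|\le C\en$. If $s<t$, the same integral for $|\cdot|_\circ$ tends to zero by \eqref{first}, and the assertion follows.

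Let $s=t$. The norm $|\cdot|_\circ$ on $W$ does not depend on $R$. The $W$-component of $P_R-\alpha(y_R)$ is bounded in $W^{1,1}(\mathcal B)$, and the other components tend to zero in $L^1$ for $|\cdot|_\circ$. Along a subsequence we get a limit $P_\infty:\mathcal B\to W$ of bounded variation, which satisfies \eqref{curl}. A lattice vector of bounded norm that is close enough to $W$ lies in $W$, because units preserve $W$ and reduce the question to finitely many vectors. So $P_\infty$ takes its values in $\mathcal L\cap W$, and we must show that it is constant.

The derivative of a function of bounded variation with discrete values is carried by its jump set. There it is the jump times the unit normal \cite[\S\S3.7--3.9]{AFP}. So if $P_\infty$ is not constant, \eqref{curl} gives non-zero forms $\alpha\in\mathcal L\cap W$ and $\nu=\sum\nu_i\,dx_i$ with $\nu\wedge\alpha=0$. The linear forms dividing $\alpha$ make up a rational subspace $M$ of dimension $1$ or $3$. By \eqref{dual}, $M\ne\R\nu$. Hence $\alpha$ is decomposable, so $\alpha=\pm\nu\wedge\I\ell\wedge\bar\ell$ for a complex linear form $\ell$ on $\C^t$.

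If $a,a'\in K^*$ correspond to elements of $M$, then $a'/a$ lies in the field
\[K'=\{c\in K:\ \sigma_1(c)=\dots=\sigma_s(c),\ \ \sigma_{s+1}(c)=\dots=\sigma_{s+t}(c)\}.\]
This field has degree at least three and has at most three embeddings. So it is cubic, with one real place. Let $u\ne1$ be a positive unit of $K'$. By \eqref{one} it satisfies the equations $|\sigma_{s+j}(u)|^2u^{b_j}=1$, which define the real span of $A$ in the logarithmic embedding. Hence a power of $u$ lies in $A$, and $X$ is of Inoue type. This is a contradiction.

\emph{Step 5: $\alpha_R$ is eventually constant.} For a generator $u$ of $A$, the function $u^*P_R(uy)-P_R(y)$ is a constant in $\mathcal L$. By step 4 it equals $u^*\alpha_R-\alpha_R$. So $P_R-\alpha_R$ is $A$-equivariant, and therefore $P(h_0)-\alpha_R$ is too. By \eqref{dP}, we may take for $-\frac12\partial\phi_j/\partial y_i$ the coefficient of $dx_i\wedge\I\,dw_j\wedge d\bar w_j$ in $P(h_0)-\alpha_R$. Since $b_j\ne0$, adding a constant makes $\phi_j$ equivariant. Thus all $j$ are untwisted. By \eqref{first}, $\en\le CR^2$ for all $R$, and step 4 holds without passing to a subsequence.

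On the exceptional set of step 4, H\"older's and Sobolev's inequalities bound the integral of $|P_R-\alpha_R|$ by $o(1)(\en+\int_{\mathcal B}|P_R-\alpha_R|)$. On its complement we use \eqref{near} and Young's inequality. For every $\eps>0$ and all large $R$ we obtain
\begin{equation}\label{L1}
\int_{\mathcal B}|P_R-\alpha_R|\le\eps\,\en+C_\eps Y^{2-2\delta}.
\end{equation}
Hence $\int_{\mathcal B}|P_R-\alpha_R|_\circ\to0$; for the constant component along $\C^t$ this follows from \eqref{near}.

Let $R\le R'\le(1+\tau)R$. Lemmas \ref{cocycle} and \ref{energy}~b) and proposition \ref{exist} show that $h'_{R'}=h'_Re^\xi$ with $\|\xi\|\le C\tau R$. By \eqref{B1}, $\|B(h'_{R'},h'_R)\|_{L^1}=o(R^2)$. By \eqref{PP}, the integral of $P_{R'}-P_R$ against a fixed test function tends to zero for $|\cdot|_\circ$. Therefore $\alpha_{R'}=\alpha_R$ when $R$ is large. So $\alpha_R$ is eventually a constant $\alpha$, which we use to normalize the $\phi_j$.

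\emph{Step 6: conclusion.} Put $\Theta_R=\sum\kappa_j|\lambda_j(h_R)|$. The equivariant function $\phi=\phi_j+B^\natural_{j\bar j}(h_R',h_0)$ satisfies $b_j^i\lambda_j(h'_R)=\int_Xy^{-b_j}y_i\,\partial\phi/\partial y_i$. By \eqref{PP}, its derivatives are $-2$ times coefficients of $P_R-\alpha$. Also $\kappa_j|\mu_j(h_R',h_R)|\le C\tau\en$. Since $b_j\ne0$, \eqref{L1} gives $\Theta_R\le\eps\,\en+C_\eps Y^{2-2\delta}$ for every $\eps>0$ and large $R$. By lemma \ref{energy}~a), $\en\le C(1+\|S_R\|^2+\Theta_R)$. So, again for every $\eps$ and large $R$,
\[\Theta_R\le\eps\|S_R\|^2+C_\eps Y^{2-2\delta}.\]
By lemma \ref{energy}~b), $\|S_{2R}\|\le\|S_R\|+C(\Theta_R+\Theta_{2R})^{1/2}$. Hence
\[\|S_{2R}\|\le(1+C\sqrt\eps)\|S_R\|+C_\eps Y^{1-\delta}.\]
For small $\eps$ this gives $\|S_R\|\le CY^{1-\delta}$ along the powers of two. Then $\en\le CY^{2-2\delta}$, and proposition \ref{crit} applies.
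\end{proof}

\subsection{The main theorem}
Propositions \ref{caseI}, \ref{caseII} and \ref{homog} together prove:

\begin{The}\label{main}
Let $X$ be an OT-manifold which is not of Inoue type, for instance any OT-manifold with $s\ne t$. Then every reflexive coherent sheaf on $X$ is locally free and has a canonical flat holomorphic connection. All sections and morphisms of such sheaves are parallel. In particular a non-zero section has no zero.
\end{The}

\begin{Cor}\label{cor}
Let $X$ be as in theorem \ref{main}.
\begin{enumerate}
\item[a)] Reflexive sheaves on $X$ form an abelian category. It is equivalent to the category of finite-dimensional representations $\rho$ of $A\ltimes\O_K$ such that $\rho(a)=\exp\sum_j\overline{\sigma_{s+j}(a)}N_j$ on some $N\O_K$, with commuting nilpotent matrices $N_j$.
\item[b)] Every torsion-free coherent sheaf is a subsheaf of a flat bundle, equal to it outside codimension two. On a finite unramified cover it has a filtration with quotients of rank one.
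\item[c)] Let $f:M\to X$ be a surjective holomorphic map from a reduced irreducible compact complex space with an $f$-ample line bundle. Then, outside a subset of $X$ of codimension at least two, $f$ agrees with a flat fibre bundle over $X$.
\end{enumerate}
\end{Cor}
\begin{proof}
a) In the proof of proposition \ref{homog} we have $D_v=\nabla_v+\sum\bar v_jN_j$ for $v\in V$, where the $v_j$ are the coordinates in $\C^t$. As $N\Lambda$ acts trivially, the monodromy has the stated form. Conversely, for such a $\rho$ the matrices $\exp\sum\bar v_jN_j$ define a homogeneous structure on the associated flat bundle, and its canonical connection is the given one.

b) Embed the sheaf in its double dual. The monodromy group is solvable, so a subgroup of finite index is triangular.

c) Let $H$ be an $f$-very ample line bundle and $E_k=(f_*H^k)^{**}$. The maps $\operatorname{Sym}^kE_1\to E_k$ are parallel. Their kernels therefore cut out a subspace of $\mathbb P(E_1)$ which is invariant under parallel transport. It coincides with $M$ wherever the torsion-free sheaf $f_*H$ is locally free.
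\end{proof}

\section{A special class of OT-manifolds}
\noindent We turn to the manifolds of Inoue type. All OT-surfaces belong to this class. A four-dimensional example, with $K=\Q(\sqrt[6]2)$, appears in \cite[\S3]{OVV}.

\begin{The}\label{sharp}
An OT-manifold of Inoue type and of dimension at most five carries a non-flat bundle of rank two, with a section vanishing in codimension two.
\end{The}
\begin{proof}
We have $s=t\le2$. If $s=1$, let $X'$ be a point and $A'=\{1\}$. If $s=2$, let $K'$ be the cubic subfield generated by the unit of the definition, and let $A'=A\cap K'$. An element $(u,a)$ of $A\ltimes\O_K$ that maps a point of the diagonal $\H\times\C$ into the diagonal has $\sigma_1(u)=\sigma_2(u)$ and $\sigma_1(a)=\sigma_2(a)$. So it lies in $A'\ltimes\O_{K'}$, and the image $X'$ of the diagonal is a smooth compact surface.

In both cases $A=A'\times\langle v\rangle$ for some $v$, and the determinant of the normal bundle of $X'$ is given by a character of $A'$. Any extension of this character to $A$ defines a line bundle $H$ on $X$. The spaces $H^q(U,\O)$ are finite-dimensional \cite[Theorem 3.1]{OtT}. So if the value at $v$ is general, the Cartan--Leray spectral sequence gives $H^2(X,H^{-1})=0$. Serre's construction then yields a bundle of rank two with a section vanishing exactly on $X'$.

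By proposition \ref{homog} this bundle is not homogeneous. But every flat bundle is homogeneous. Indeed, $A$ permutes the eigencharacters of $\O_K$ in the monodromy, so some $N\O_K$ acts unipotently. This action extends to $V$ by taking logarithms.
\end{proof}

\begin{Rem}\label{open}\rm
Let $X$ be of Inoue type, with $s=t\ge3$. If one of the matrices $Q(b_j)$ is indefinite, then step 1 of proposition \ref{caseII} shows that we are in the situation of proposition \ref{caseI}, because $Q(b)\le0$ on $\Sigma$. The conclusions of theorem \ref{main} and corollary \ref{cor} then still hold. If all the $Q(b_j)$ are semidefinite, we do not know whether they hold. This is the only case left open.
\end{Rem}

\end{document}
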